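\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Dt{\nabla_{\!t}}
\newcommand\Dx{\nabla_{\!x}}
\newcommand\gm{\gamma}
\newcommand\te{\theta}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\dl{\delta}
\newcommand\ep{\varepsilon}
\newcommand\X{\mathcal X}
\newcommand\R{{\bf R}}
\newcommand\Ip[1]{\langle#1\rangle}
\newcommand\nr[1]{\lvert#1\rvert}
\newcommand\Nr[1]{\lVert#1\rVert}
\allowdisplaybreaks

\begin{document}

\title[Global motion of elastic wire]
{Generic global existence for an elastic wire with thickness in a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koiso proved that a closed elastic wire with thickness in a complete Riemannian manifold moves for all time, provided that it stays away from geodesics. We remove this proviso for generic initial data on every complete manifold. The data with global solutions form a dense $G_\dl$ set, both in the energy space and in $C^2\times C^1$, and they include all data whose squared momentum exceeds the energy. The proviso cannot be removed for all data. Every closed geodesic of positive index and of the length of the wire is reached in finite time by a smooth solution, and every manifold of dimension at least two has a complete metric with a smooth solution which cannot be continued.
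\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. By an {\em elastic wire} we mean a unit speed closed curve $\gm:S^1=\R/{\bf Z}\to M$ with potential energy $\Nr{\Dx\gm_x}^2$. Here $\Nr*$ and $\Ip{*,*}$ are the norm and the inner product of $L^2(S^1)$.

With the kinetic energy $\Nr{\gm_t}^2$, Hamilton's principle gives an equation of plate type. It was studied by N.~Koiso \cite{K1} (in $\R^n$), A.~Burchard and L.~E.~Thomas \cite{BT} (in $\R^3$) and Koiso \cite{K2} (in a Riemannian manifold). A wire with thickness has kinetic energy $\Nr{\gm_t}^2+\Nr{\Dt\gm_x}^2$, and its equation of motion is
\begin{equation}\label{eq:motion}
-\Dt\gm_t+\Dx\Dt^2\gm_x-\Dx^3\gm_x+\Psi=\Dx(\mu\gm_x),\qquad\nr{\gm_x}=1,
\end{equation}
where $\Psi=R(\gm_x,\Dx\gm_x)\gm_x-R(\gm_x,\Dt\gm_x)\gm_t$ and $\mu$ is a Lagrange multiplier. Global existence is due to R.~Caflisch and J.~Maddocks \cite{CM} in $\R^2$, and to Koiso and M.~Sugimoto \cite{KS} in $\R^n$.

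On a general manifold, Koiso \cite{K} proved that non-geodesic data of class $C^3\times C^2$ have a unique short-time solution, and that the solution is global {\em if it stays away from geodesics}. This is a hypothesis on the unknown solution. It arises because closed geodesics are singular points of the constraint, at which the estimate of $\mu$ breaks down. We know of no later work which removes it. We will show that it holds automatically for generic data, and that it cannot be dropped for all data.

We write $\xi=\gm_x$, $\eta=\gm_t$, $\ka=\Dx\xi$ and $\om=\Dx\eta$. Let $\mathcal C_2$ be the space of unit speed closed $H^2$ curves which are not geodesics. A {\em state} is a pair $z=(\gm,\eta)$, where $\gm\in\mathcal C_2$ and $\eta$ is an $H^1$ vector field along $\gm$ which is {\em admissible}, that is, $g(\om,\xi)=0$. Let $\X_2$ be the space of states with the $H^2\times H^1$ topology. We define $\mathcal C_\infty$ and $\X_\infty$ in the same way, with $C^2$, $C^1$ in place of $H^2$, $H^1$. Throughout, $p$ is $2$ or $\infty$. The {\em energy} and the {\em momentum} of a state are
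\[
E=\Nr\eta^2+\Nr\om^2+\Nr\ka^2,\qquad P=\Ip{\eta,\xi}+\Ip{\om,\ka}.
\]
For a vector field $u$ along $\gm$, let $(U_su)(x)$ be the parallel transport of $u(x+s)$ back to $\gm(x)$ along $\gm$. We call $\gm$ {\em rough} if
\[
\int_0^1\Nr{U_s\ka-\ka}^2\,\frac{ds}s=\infty .
\]
We call a state {\em global} if it is the initial value of a solution $z:\R\to\X_2$. Such a solution never meets a geodesic.

\begin{theorem}[Proposition \ref{prop:local}, Theorem \ref{thm:global}]\label{thm:A}
On any complete $(M,g)$, each state in $\X_p$ is the initial value of a unique maximal solution in $\X_p$. Moreover:
\begin{enumerate}
\item The global states form a dense $G_\dl$ subset of $\X_p$.
\item If $\gm$ is rough, then $(\gm,\eta)$ is global for all admissible $\eta$ outside a linear subspace of infinite codimension.
\item Every state with $P^2>E$ is global.
\item If all closed geodesics of length $1$ are local minimizers of length in the $C^1$ topology, then every state is global.
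\end{enumerate}
\end{theorem}

Here closed geodesics may be multiply covered. The second theorem shows that the exceptional set in (1) is in general not empty.

\begin{theorem}[Theorems \ref{thm:index} and \ref{thm:example}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item Every closed geodesic of length $1$ and of positive Morse index is reached in finite time by a smooth solution with non-geodesic initial data.
\item Every manifold of dimension at least $2$ has a complete metric with a smooth solution which starts from non-geodesic data and has no $C^1$ continuation by unit speed curves beyond a finite time.
\end{enumerate}
\end{theorem}

Smooth data give smooth solutions on the whole maximal interval. By Theorem \ref{thm:A}, any smooth state becomes global when we add to $\eta$ a large multiple of $\gm_x$. Also, for each $T$, the smooth states whose solutions exist on $[-T,T]$ are open and dense among smooth states in the $C^2\times C^1$ topology (Corollary \ref{cor:smooth}). We do not prove density in the $C^3\times C^2$ or the $C^\infty$ topology.

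The proof of Theorem \ref{thm:A} rests on two estimates which remain uniform near geodesics. First, $\mu$ is bounded in $L^1(S^1)$ up to an additive constant. Second, if $Q_y$ is the part of $P$ carried by length scales below $y$, then $\int_0^1\nr{\partial_tQ_y}\,dy/y$ is bounded. At a geodesic $Q_y$ does not depend on $y$. So a solution needs a time at least proportional to $\int_0^1\nr{Q_y}\,dy/y$ to reach a geodesic, and this integral is infinite for a dense set of states. The momentum plays a role like that of angular momentum in Sundman's theorem on triple collisions \cite{S}. To mollify a conservation law and express the error by increments is an idea known from P.~Constantin, W.~E and E.~Titi \cite{CET}.

Section \ref{sec:form} formulates \eqref{eq:motion} for finite energy and states the results of \cite{K} which we use. Section \ref{sec:short} proves short-time existence in $\X_p$. There we follow the method of characteristics used in \cite[\S4]{K} and, for wave maps, by M.~Keel and T.~Tao \cite{KT} and Y.~Zhou \cite{Z}. Section \ref{sec:long}, the main part, contains the two uniform estimates and the proof of Theorem \ref{thm:A}. Section \ref{sec:reach} proves Theorem \ref{thm:B}.

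\section{Formulation of the equation}\label{sec:form}

We embed $M$ isometrically in $\R^N$, and use the embedding to compare vector fields along different curves. Let $\Pi$ be the orthogonal projection onto $TM$, and $S$ the second fundamental form. Then $\Dx u=u_x-S(\xi,u)$ and $\Dt u=u_t-S(\eta,u)$. Our sign convention is $\Dt\Dx-\Dx\Dt=R(\eta,\xi)$. We put $u^\perp=u-g(u,\xi)\xi$ and $\Nr u_k^2=\sum_{j\le k}\Nr{\Dx^ju}^2$, with inner product $\Ip{*,*}_k$. We often use
\begin{equation}\label{eq:sup}
\Nr u_{L^\infty}^2\le\Nr u^2+2\Nr u\Nr{\Dx u},
\end{equation}
and the same inequality for $\R^N$-valued functions. A set of states is {\em bounded} if $E$ is bounded on it and its curves lie in one compact subset of $M$. It is {\em uniformly bent} if, in addition, the $C^1$ closure of its set of curves contains no geodesic. This closure is compact.

Following \cite{K}, put $\te=\Dt\om-\Dx\ka-(\mu+1)\xi$. From $\nr\xi=1$ we get
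\begin{equation}\label{eq:mu}
\mu=\nr\ka^2-\nr\om^2-g(\te,\xi)-1,
\end{equation}
and \eqref{eq:motion} is equivalent to the system
\begin{align}
\Dt\eta&=\Dx\te+\ka+\Psi,\label{eq:eta}\\
\Dt\om&=\Dx\ka+(\nr\ka^2-\nr\om^2)\xi+\te^\perp.\label{eq:om}
\end{align}
A {\em solution} on an interval $J$ is a map $\gm\in C^0(J;H^2)\cap C^1(J;H^1)$ such that $z(t)=(\gm,\gm_t)\in\X_2$ for all $t$, and \eqref{eq:eta}, \eqref{eq:om} hold as distributions with some vector field $\te\in C^0(J;H^1)$ along $\gm$. The system is invariant under time reversal.

By approximation, the formula for $\Dt\Dx-\Dx\Dt$ holds as distributions for a $C^1$ map $\gm(x,t)$ and an $H^1_{\rm loc}$ vector field along it. Applied to $\xi$, it gives
\begin{equation}\label{eq:ka}
\Dt\ka=\Dx\om+R(\eta,\xi)\xi .
\end{equation}
Applied to $\eta$ and combined with \eqref{eq:eta} and \eqref{eq:om}, it gives
\begin{equation}\label{eq:te}
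-\Dx(\Dx\te+\Psi)+\te^\perp=\Phi:=(\nr\om^2-\nr\ka^2)\xi-R(\xi,\eta)\eta
\end{equation}
at each time. In weak form, $q(\te,u)=\ell(u)$ for all $H^1$ vector fields $u$, where
\[
q(u,v)=\Ip{\Dx u,\Dx v}+\Ip{u^\perp,v^\perp},\qquad
\ell(u)=\Ip{\Phi,u}-\Ip{\Psi,\Dx u}.
\]
We write $q(u)=q(u,u)$. On a bounded set of states, $\Nr\eta_{L^\infty}$, $\Nr\Psi$ and $\Nr\Phi_{L^1}$ are bounded.

The {\em bentness} $B(\gm)=\inf_u(\Nr{u-\xi}^2+\Nr{\Dx u}^2)^{1/2}$ is continuous in the $C^1$ topology and vanishes exactly at geodesics \cite[\S3.3]{K}.

\begin{theorem}[Koiso {\cite[\S3.5 and \S4]{K}}]\label{thm:K}
A state of class $C^3\times C^2$ is the initial value of a short-time $C^3$ solution of \eqref{eq:motion}, for which $\te$ and $\te_x$ are continuous and $E$ is constant. If this solution exists on $[0,T)$ with $T<\infty$ and $\inf B(\gm)>0$, then it extends beyond $T$. It is smooth if the initial state is smooth.
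\end{theorem}

To pass from smooth states to general ones we need the following.

\begin{lemma}\label{lem:approx}
Let $(\gm,\eta)\in\X_p$.
\begin{enumerate}
\item There is a map $\mathcal R$ from a neighborhood of $\gm$ in $C^1(S^1,\R^N)$ to unit speed closed curves in $M$, with $\mathcal R(\gm)=\gm$, which preserves the classes $H^2$, $C^2$ and $C^\infty$. It is continuous at $\gm$ in the $C^1$ topology and in the topology of $\mathcal C_p$.
\item If $\gm_j\to\gm$ in $\mathcal C_p$, then there are $\eta_j$, smooth if $\gm_j$ is smooth, such that $(\gm_j,\eta_j)\to(\gm,\eta)$ in $\X_p$.
\end{enumerate}
In particular, smooth states are dense in $\X_p$.
\end{lemma}

\begin{proof}
(1) Choose a smooth $V:S^1\to\R^N$ with $\Ip{\ka,V}\ne0$. Let $\pi_M$ be the nearest point projection onto $M$. The length of $\pi_M(\sigma+rV)$ is a $C^1$ function of $(\sigma,r)\in C^1\times\R$ near $(\gm,0)$, where its $r$-derivative is $-\Ip{\ka,V}$. The implicit function theorem gives a continuous $r(\sigma)$, with $r(\gm)=0$, for which this length is $1$. Let $\mathcal R(\sigma)$ be the resulting curve, parametrized by arc length from $x=0$. The change of parameter tends to the identity in the topology in which $\sigma\to\gm$, and the continuity follows.

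(2) Take smooth maps $w_j\to\eta$ in $H^1$ if $p=2$, and in $C^1$ if $p=\infty$. Since $\Ip{\eta,\ka}=-\Ip{\om,\xi}=0$, there are $r_j\to0$ such that $u_j=\Pi(\gm_j)(w_j+r_jV)$ satisfies $\Ip{u_j,\ka_j}=0$. Then $h_j=g(\Dx u_j,\xi_j)$ has mean zero and tends to $0$ in $L^p$. Put $\eta_j=u_j-(\int_0^xh_j)\xi_j$.
\end{proof}

\section{Short time existence}\label{sec:short}

\subsection{Estimation of $\te$}

\begin{lemma}\label{lem:te}
For each state $z$, equation \eqref{eq:te} has a unique solution $\te\in H^1$. On a uniformly bent set, the map $z\mapsto\te$ is bounded and Lipschitz from $H^2\times H^1$ to $H^1$.
\end{lemma}

\begin{proof}
We claim that $\Nr u_1^2\le Cq(u)$ on a uniformly bent set. Otherwise there are vector fields $u_j$ along curves $\gm_j$ of the set with $\Nr{u_j}_1=1$ and $q(u_j)\to0$. Along a subsequence, $\gm_j\to\gm$ in $C^1$ and $u_j\to u$ uniformly. Then $\Nr u=1$, $\Dx u=0$ and $u^\perp=0$. So $\xi=\pm u$ is parallel and $\gm$ is a geodesic, a contradiction.

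For $u,v\in H^1(S^1,\R^N)$ consider
\[
q(\Pi u,\Pi v)+\Ip{u-\Pi u,v-\Pi v}_{H^1}\qquad\text{and}\qquad\ell(\Pi v).
\]
These forms on a fixed Hilbert space are bounded and Lipschitz in $z$, and the first is uniformly coercive. Hence the solution given by the Lax--Milgram lemma is bounded and Lipschitz in $z$. Testing with its component normal to $M$ shows that it is tangent to $M$, so it solves \eqref{eq:te}. Uniqueness follows from the claim.
\end{proof}

\subsection{Estimation along characteristics}

\begin{lemma}\label{lem:diff}
Let $z_1$, $z_2$ be solutions on $[0,T]$ with values in $\X_p$ and in a uniformly bent set $\mathcal K$. Suppose that $z_1(0)$ and $z_2(0)$ have norm at most $r$ in $W^{2,p}\times W^{1,p}$, and let $e(t)$ be the norm of $z_2(t)-z_1(t)$ in this space. Then $e(t)\le Ce(0)$, where $C$ depends only on $\mathcal K$, $r$ and $T$.
\end{lemma}

\begin{proof}
Put $\zeta^\pm=\ka\pm\om$. By \eqref{eq:om} and \eqref{eq:ka},
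\begin{equation}\label{eq:char}
(\partial_t\mp\partial_x)\zeta^\pm
=S(\eta\mp\xi,\zeta^\pm)\pm g(\zeta^+,\zeta^-)\xi+R(\eta,\xi)\xi\pm\te^\perp .
\end{equation}
The right hand side is integrable, so $\widehat\zeta^\pm(x,t)=\zeta^\pm(x\mp t,t)$ is absolutely continuous in $t$ for almost every $x$. The first two terms on the right are orthogonal to $\zeta^\pm$, and the others are bounded by Lemma \ref{lem:te}. Hence
\[
\nr{\widehat\zeta^\pm(x,t)}\le\nr{\zeta^\pm(x,0)}+Ct .
\]
So there are functions $F^\pm(x)\ge1$ with $\Nr{F^\pm}_{L^p}\le C$ which dominate $\nr{\widehat\zeta^\pm(x,t)}$ for both solutions. In particular the norms of $z_i(t)$ are bounded. By iteration it suffices to treat small $T\le1/2$.

Write $\dl*=*_2-*_1$, and put $G^\pm(x)=\sup_t\nr{\dl\widehat\zeta^\pm(x,t)}$ and
\[
\Delta=\sup_t\Nr{(\dl\gm,\dl\xi,\dl\eta)}_{L^\infty}+\Nr{G^+}_{L^p}+\Nr{G^-}_{L^p}<\infty .
\]
Then $e(t)\le C\Delta$ and $\Nr{\dl\te}_{H^1}\le C\Delta$. From \eqref{eq:char},
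\[
\nr{\partial_t\dl\widehat\zeta^\pm(x,t)}\le
C(\Delta F^\pm+G^\pm)(x)\,F^\mp(x\mp2t)+CF^\pm(x)\,G^\mp(x\mp2t).
\]
Since $\int_0^T\nr{f(x\mp2t)}\,dt\le T^{1/2}\Nr f$, we obtain $\Nr{G^\pm}_{L^p}\le Ce(0)+CT^{1/2}\Delta$.

Let $u$ be one of $\dl\gm$, $\dl\xi$, $\dl\eta$. We have $\Nr{u_x}\le C\Delta$. Also $\Nr{u_t}\le C\Delta$, by $\gm_t=\eta$, $\Dt\xi=\om$ and \eqref{eq:eta}. Therefore $\Nr u\le C(e(0)+T\Delta)$, and \eqref{eq:sup} gives $\Nr u_{L^\infty}^2\le C(e(0)+T\Delta)\Delta$. Altogether $\Delta\le C(e(0)\Delta)^{1/2}+CT^{1/2}\Delta$. For small $T$ this implies $\Delta\le Ce(0)$.
\end{proof}

\subsection{The maximal solution}

\begin{proposition}\label{prop:local}
Each $z_0\in\X_p$ is the initial value of a unique maximal solution $z$, defined on an interval $(-T_-,T_+)$.
\begin{enumerate}
\item The solution is continuous with values in $\X_p$, and $E$ is constant. It is $C^3$ if $z_0$ is of class $C^3\times C^2$, and smooth if $z_0$ is smooth.
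\item Let $J\subset(-T_-,T_+)$ be a compact interval. If $z_j(0)\to z_0$ in $\X_p$, then the solutions $z_j$ exist on $J$ for large $j$, and $z_j\to z$ in $C^0(J;\X_p)$.
\item If $T_+<\infty$, then $z([0,T_+))$ is bounded, and $\gm(t)$ converges in $C^1$ to a closed geodesic as $t\to T_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:diff}. If a solution has constant energy, then $\nr\eta\le2\sqrt E$. As $M$ is complete, the solution is bounded on finite time intervals. There, \eqref{eq:sup} gives
\begin{equation}\label{eq:holder}
\Nr{\gm(t)-\gm(s)}_{C^1}\le C\nr{t-s}^{1/2}.
\end{equation}

Let $z_0$ lie in a uniformly bent set $\mathcal K$, and take smooth states converging to $z_0$ in $\X_p$. By \eqref{eq:holder}, there is $T>0$, depending only on $\mathcal K$, such that all but finitely many of their solutions stay in one uniformly bent set as long as they exist and $\nr t\le T$. By Theorem \ref{thm:K} they exist on $[-T,T]$. By Lemmas \ref{lem:diff} and \ref{lem:te} they converge in $C^0([-T,T];\X_p)$, and the fields $\te$ converge in $C^0([-T,T];H^1)$. The limit is a solution with constant energy. Since $T$ depends only on $\mathcal K$, the solution remains in $\X_p$ on the whole maximal interval. Theorem \ref{thm:K} and uniqueness give the rest of (1).

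If $T_+<\infty$, then $\gm(t)$ has a $C^1$ limit by \eqref{eq:holder}. If the limit were not a geodesic, then $z([0,T_+))$ would be uniformly bent, and the solution would extend. This proves (3).

For (2), we may assume $0\in J$. The states of energy at most $E+1$ whose curves lie in a small $C^1$ neighborhood of $\gm(J)$ form a uniformly bent set. By Lemma \ref{lem:diff}, for large $j$ the solution $z_j$ cannot leave this set at a time in $J$. So it exists on $J$ by (3), and the same lemma gives the convergence.
\end{proof}

\section{Existence of long-time solutions}\label{sec:long}

In this section the constants $C$ depend only on a bounded set of states. They do {\em not} depend on the distance from geodesics.

\subsection{Estimation of the multiplier}

\begin{lemma}\label{lem:mu}
For a smooth state, define $\te$ by \eqref{eq:te} and $\mu$ by \eqref{eq:mu}. Then there is $\bar\mu\in\R$ such that $\Nr{\mu-\bar\mu}_{L^1}\le C$.
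\end{lemma}

\begin{proof}
By \eqref{eq:mu}, it suffices to prove the same for $\tau=g(\te,\xi)$. Let $m=\Nr\te_{L^\infty}$. We may assume that $m\ge1$ exceeds any given constant of the allowed kind. From $q(\te)=\ell(\te)\le Cm+Cq(\te)^{1/2}$ we get
\begin{equation}\label{eq:qte}
\Nr{\Dx\te}^2+\Nr{\te^\perp}^2\le Cm .
\end{equation}
Put $f=g(\te,\Dx\te+\Psi)=\frac12\partial_x\nr\te^2+g(\te,\Psi)$. By \eqref{eq:te},
\[
f_x=g(\Dx\te,\Dx\te+\Psi)+\nr{\te^\perp}^2-g(\te,\Phi).
\]
Thus $\Nr{f_x}_{L^1}\le Cm$. The mean of $f$ is $\Ip{\te,\Psi}$, so $\nr f\le Cm$. Hence $\Nr{\partial_x\nr\te^2}_{L^1}\le Cm$, and
\begin{equation}\label{eq:osc}
0\le m^2-\nr\te^2\le Cm\quad\text{on }S^1 .
\end{equation}
Next, $\Nr{\Dx(\te^\perp)}\le\Nr{\Dx\te}+2m\Nr\ka\le Cm$. So \eqref{eq:sup} and \eqref{eq:qte} give $\nr{\te^\perp}^2\le Cm^{3/2}$, and $\tau^2=\nr\te^2-\nr{\te^\perp}^2\ge m^2-Cm^{3/2}>0$. Therefore $\tau$ has a constant sign $\sigma$. By \eqref{eq:qte} and \eqref{eq:osc},
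\[
\Nr{\tau-\sigma m}_{L^1}=\int(m-\nr\tau)\,dx
\le\frac1m\int(m^2-\nr\te^2+\nr{\te^\perp}^2)\,dx\le C .\qedhere
\]
\end{proof}

\subsection{Estimation of the momentum at small scales}

The operators $U_s$ form a group of isometries for $\Nr*$ and $\Nr*_1$, with generator $\Dx$. For $0<y\le1$ put
\[
A_y=\frac1{2y}\int_{-y}^yU_s\,ds .
\]
This operator is self-adjoint, commutes with $\Dx$, and tends strongly to $1$ in $L^2$ as $y\to0$. Moreover,
\begin{equation}\label{eq:A}
\Nr{u-A_yu}\le y\Nr{\Dx u},\qquad A_y\ka=\frac{U_y\xi-U_{-y}\xi}{2y}.
\end{equation}
For a state $z$ we define
\[
Q_y(z)=\Ip{\eta,\xi-A_y\xi}+\Ip{\om,\ka-A_y\ka},\qquad
D(z)=\int_0^1\nr{Q_y(z)}\,\frac{dy}y\in[0,\infty].
\]
We have $Q_y(z)\to0$ as $y\to0$. Parallel transport depends continuously on the curve in the $C^1$ topology, so each $Q_y$ is continuous on $\X_2$.

\begin{proposition}\label{prop:Q}
Along any solution, $P$ is constant. If $z([0,t])$ lies in a given bounded set, then
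\[
\int_0^1\nr{Q_y(z(t))-Q_y(z(0))}\,\frac{dy}y\le Ct .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx}, Proposition \ref{prop:local} (2) and Fatou's lemma, we may assume that the solution is smooth. Let $X$ be a smooth vector field along it. Using \eqref{eq:eta} and $\Dt\om=\Dx\ka+\te+(\mu+1)\xi$, we find
\begin{equation}\label{eq:X}
\begin{aligned}
\frac d{dt}\Ip{\eta,X}_1
&=\Ip{\Psi,X}+\Ip{\om,R(\eta,\xi)X}+\Ip{\Dx\ka,\Dx X}\\
&\qquad+\Ip{\eta,\Dt X}_1+\Ip{\mu\xi,\Dx X}.
\end{aligned}
\end{equation}
For $X=\xi$ the first two terms cancel by the symmetries of $R$. The other three vanish, since $\Dt\xi=\Dx\eta$ and $g(\xi,\ka)=0$. So $P$ is constant.

Now take $X=(1-A_y)\xi$, so that $\Ip{\eta,X}_1=Q_y$. By \eqref{eq:A}, the first two terms of \eqref{eq:X} are $O(y)$. The third vanishes, because $(1-A_y)\Dx$ is skew-symmetric.

For the fourth term, we integrate $\partial_r(U_{s-r}\Dt U_r\xi)$ and obtain
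\[
\Dt U_s\xi-U_s\Dx\eta=\int_0^sU_{s-r}\bigl(R(\eta,\xi)U_r\xi\bigr)\,dr .
\]
The fields $\eta$, $\xi$ and $U_r\xi$ are bounded in $H^1$, hence $\Nr{R(\eta,\xi)U_r\xi}_1\le C$. It follows that $\Nr{\Dt X-(1-A_y)\Dx\eta}_1\le Cy$. Since $\Ip{\eta,(1-A_y)\Dx\eta}_1=0$, the fourth term is $O(y)$.

The last term is $-\int\mu\,g(\xi,A_y\ka)\,dx$. Because $\Ip{\xi,A_y\Dx\xi}=0$, we may subtract from $\mu$ the number $\bar\mu$ of Lemma \ref{lem:mu}. Thus
\begin{equation}\label{eq:dQ}
\nr{\partial_tQ_y}\le Cy+\int\nr{\mu-\bar\mu}\,\nr{g(\xi,A_y\ka)}\,dx .
\end{equation}
Since $\xi$ and $U_{\pm y}\xi$ are unit vectors, \eqref{eq:A} gives
\[
g(\xi,A_y\ka)=\frac{\nr{U_{-y}\xi-\xi}^2-\nr{U_y\xi-\xi}^2}{4y}.
\]
We have $\nr{U_{\pm y}\xi-\xi}(x)\le\int_0^y\nr{\ka(x\pm s)}\,ds$. So, by Hardy's inequality, for every $x$,
\[
\int_0^1\nr{g(\xi,A_y\ka)(x)}\,\frac{dy}y
\le\frac14\sum_\pm\int_0^1\Bigl(\frac1y\int_0^y\nr{\ka(x\pm s)}\,ds\Bigr)^2dy
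\le2\Nr\ka^2 .
\]
With \eqref{eq:dQ} and Lemma \ref{lem:mu}, this yields $\int_0^1\nr{\partial_tQ_y}\,dy/y\le C$. Integration in $t$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If a state $z_0$ is not global, then $P^2\le E$ and $D(z_0)<\infty$.
\end{proposition}

\begin{proof}
Time reversal preserves $P^2$, $E$ and $D$, so we may assume $T_+<\infty$. Choose $t_j\to T_+$ along which $\Ip{\eta,\xi}$ converges to a number $a$. Then $a^2\le E$. By Proposition \ref{prop:local} (3), $U_s\xi-\xi\to0$ as $t\to T_+$, uniformly in $x$ and $\nr s\le1$. So for each fixed $y$, both $A_y\xi-\xi$ and $A_y\ka$ tend to $0$ uniformly. Therefore
\[
Q_y(z(t_j))=P-\Ip{\eta,A_y\xi}-\Ip{\om,A_y\ka}\to P-a .
\]
The set $z([0,T_+))$ is bounded. By Proposition \ref{prop:Q} and Fatou's lemma,
\[
\int_0^1\nr{Q_y(z_0)-(P-a)}\,\frac{dy}y\le CT_+ .
\]
Since $Q_y(z_0)\to0$ as $y\to0$, this forces $P=a$. Hence $P^2\le E$ and $D(z_0)\le CT_+$.
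\end{proof}

If $M$ is compact, the proof gives the lower bound $T_\pm\ge D(z_0)/C$, where $C$ depends only on $(M,g)$ and $E$.

\subsection{Rough curves}

For $\gm\in\mathcal C_p$, we have
\[
\Ip{\ka,\ka-A_y\ka}=\frac1{2y}\int_0^y\Nr{U_s\ka-\ka}^2\,ds\ge0,
\]
and hence
\[
D_0(\gm):=\int_0^1\Ip{\ka,\ka-A_y\ka}\,\frac{dy}y
=\frac12\int_0^1\Nr{U_s\ka-\ka}^2\Bigl(\frac1s-1\Bigr)ds .
\]
Thus $\gm$ is rough if and only if $D_0(\gm)=\infty$.

\begin{lemma}\label{lem:dense}
Rough curves are dense in $\mathcal C_p$.
\end{lemma}

\begin{proof}
The space $\mathcal C_p$ is locally closed in a Banach space, so it is a Baire space. By Fatou's lemma, $\{D_0>m\}$ is open for each $m$. It suffices to show that its closure contains every smooth $\gm\in\mathcal C_p$.

Let $\nu\not\equiv0$ be a smooth vector field along $\gm$ orthogonal to $\xi$, and put
\[
\gm_j=\mathcal R\bigl(\gm+\ep(2\pi j)^{-2}\cos(2\pi jx)\,\nu\bigr).
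\]
Fix $\ep>0$ so small that all $\gm_j$ lie in a given neighborhood of $\gm$ in $\mathcal C_p$. As $j\to\infty$, we have $\gm_j\to\gm$ in $C^1$, and the number $r(\sigma)$ in the construction of $\mathcal R$ tends to $0$. So, before the change of parameter, the curvature vector of $\gm_j$ is $\ka-\ep\cos(2\pi jx)\nu+o(1)$, uniformly in $x$. Consequently $\Nr{\ka_j}^2\to\Nr\ka^2+\ep^2\Nr\nu^2/2$. On the other hand, $\ka_j\to\ka$ weakly, and $A_y\ka_j\to A_y\ka$ uniformly by \eqref{eq:A}. Hence for every $y$,
\[
\Ip{\ka_j,\ka_j-A_y\ka_j}\to\Ip{\ka,\ka-A_y\ka}+\ep^2\Nr\nu^2/2\ge\ep^2\Nr\nu^2/2 .
\]
By Fatou's lemma, $D_0(\gm_j)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $\gm\in\mathcal C_p$ be rough, and let $\mathcal V$ be the Banach space of all $\eta$ with $(\gm,\eta)\in\X_p$. Then $\mathcal V_0=\{\eta\in\mathcal V\mid D(\gm,\eta)<\infty\}$ is a linear subspace of infinite codimension, and $\xi\in\mathcal V\setminus\mathcal V_0$.
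\end{lemma}

\begin{proof}
Since $Q_y$ is linear in $\eta$, the set $\mathcal V_0$ is a subspace. The field $\xi$ is admissible, and $Q_y(\gm,\xi)\ge\Ip{\ka,\ka-A_y\ka}$. So $\xi\notin\mathcal V_0$.

The map $\eta\mapsto\om$ sends $\mathcal V$ onto the space of those normal fields, of class $L^2$ or $C^0$, which are $L^2$-orthogonal to all parallel fields. This space is closed and of finite codimension in the space of normal fields, so its $H^1$ elements are dense in it. If $\om\in H^1$, then $Q_y=O(y)$ by \eqref{eq:A} and the self-adjointness of $A_y$. By the open mapping theorem, $\mathcal V_0$ is dense in $\mathcal V$.

By Fatou's lemma, $\mathcal V_0$ is complete for the norm $\Nr\eta_{\mathcal V}+D(\gm,\eta)$. Thus it is the range of a bounded operator between Banach spaces. If it had finite codimension, it would be closed, and so equal to $\mathcal V$. This contradicts $\xi\notin\mathcal V_0$.
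\end{proof}

\subsection{Global states}

\begin{theorem}\label{thm:global}
Statements {\rm(1)--(4)} of Theorem \ref{thm:A} hold on every complete $(M,g)$.
\end{theorem}

\begin{proof}
Statements (2) and (3) follow from Proposition \ref{prop:obstruction} and Lemma \ref{lem:codim}.

For (1), the sets $\{T_+>m,\ T_->m\}$, $m\in{\bf N}$, are open by Proposition \ref{prop:local} (2). Their intersection is the set of global states. Let $(\gm,\eta)\in\X_p$. By Lemmas \ref{lem:dense} and \ref{lem:approx}, it is a limit of states $(\gm_j,\eta_j)$ with $\gm_j$ rough. By Lemma \ref{lem:codim}, $D(\gm_j,\eta_j+s\xi_j)$ is finite for at most one $s\in\R$. So we can choose $s_j\to0$ such that $(\gm_j,\eta_j+s_j\xi_j)$ is global. This proves the density.

For (4), suppose $T_+<\infty$. The limit geodesic minimizes length in an open $C^1$ neighborhood, which contains $\gm(t)$ for $t$ near $T_+$. This curve has length $1$, so it is also a local minimizer, and hence a geodesic. This is a contradiction. The same argument applies to $T_-$.
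\end{proof}

\begin{corollary}\label{cor:smooth}
\leavevmode
\begin{enumerate}
\item Let $(\gm,\eta)$ be a smooth state. For all sufficiently large $\nr s$, the data $(\gm,\eta+s\gm_x)$ have a smooth solution on $\R$. If $\eta=0$, then $\nr s\ge1$ suffices.
\item For each $T>0$, the smooth states which have a smooth solution on $[-T,T]$ are dense in $\X_p$, and relatively open among smooth states.
\end{enumerate}
\end{corollary}

\begin{proof}
At $(\gm,\eta+s\xi)$, the quantity $P^2-E$ is a quadratic polynomial in $s$ with leading coefficient $\Nr\ka^2(1+\Nr\ka^2)>0$. For $\eta=0$ it equals $\Nr\ka^2\{s^2(1+\Nr\ka^2)-1\}$. This gives (1). For (2), the set $\{T_+>T,\ T_->T\}$ is open and dense in $\X_p$, and smooth states are dense.
\end{proof}

\section{Solutions which reach a geodesic}\label{sec:reach}

\subsection{Geodesics of positive index}

We first separate the large part of $\te$. For a state, let $\phi$ minimize $q$ among the $H^1$ vector fields with $\Ip{\phi,\xi}=1$. Put
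\[
b=q(\phi)>0,\qquad\lambda=\Ip{\te,\xi},\qquad I=\Nr\om^2-\Ip{R(\eta,\xi)\xi,\eta}.
\]
Then $q(\phi,u)=b\Ip{u,\xi}$ for all $u$. Since $q$ is coercive, $\phi$ and $b$ are smooth along a smooth solution.

\begin{lemma}\label{lem:phi}
On a bounded set of states, the following hold.
\begin{enumerate}
\item $b\le\Nr\ka^2$ and $\Nr{\phi-\xi}_1\le C\Nr\ka$.
\item $\Nr{g(\phi,\xi)-1}_{L^\infty}+\Nr{\phi-\xi}\le C\sqrt b$, and $\nr{\Ip{\ka,u}}\le C\sqrt b\,\Nr u_1$ for all $u$.
\item $\Nr{\te-\lambda\phi}_1\le C$ and $\nr{\lambda b-I}\le C\Nr\ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\partial_xg(u,\xi)=g(\Dx u,\xi)+g(u^\perp,\ka)$ we get
\begin{equation}\label{eq:tan}
\Nr{g(u,\xi)-\Ip{u,\xi}}_{L^\infty}\le Cq(u)^{1/2}.
\end{equation}
In particular, $\Nr u_1^2\le Cq(u)$ if $\Ip{u,\xi}=0$. Now $\Nr\ka^2=q(\xi)=b+q(\xi-\phi)$ gives (1). The first part of (2) follows from \eqref{eq:tan} and $\Nr{\phi^\perp}^2\le b$. The second follows from $\Ip{\ka,u}=\Ip{\Dx\phi,u}+\Ip{\phi-\xi,\Dx u}$.

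The field $\rho=\te-\lambda\phi$ satisfies $\Ip{\rho,\xi}=0$ and $q(\rho)=\ell(\rho)$, so $\Nr\rho_1\le C$. Finally, $\lambda b=q(\te,\phi)=\ell(\xi)+\ell(\phi-\xi)$, and $\ell(\xi)=I-\Nr\ka^2-\Ip{\Psi,\ka}$. With (1), this proves (3).
\end{proof}

\begin{theorem}\label{thm:index}
Let $c:S^1\to M$ be a unit speed closed geodesic of positive Morse index. Then there is a smooth solution with $T_+<\infty$ such that $\gm(t)\to c$ in $H^2$ as $t\to T_+$.
\end{theorem}

\begin{proof}
We construct a solution which leaves $c$ at $t=0$, and reverse the time.

{\em Step 1: initial data.}
The index form $I_c$ of $c$ takes both signs on smooth normal fields. So there are such fields $v_\pm$ with $I_c(v_\pm,v_\pm)=\pm1$ and $I_c(v_+,v_-)=0$. The length of $\exp_c(a_+v_++a_-v_-)$ is $1+(a_+^2-a_-^2)/2+O(\nr a^3)$. By the Morse lemma, it equals $1$ along a smooth path $a(s)$ with $a(0)=0$ and $a'(0)=(1,1)$. The corresponding curves have speed $1+O(s^2)$. Parametrizing them by arc length, we get a smooth family $c_s$ of unit speed curves with $c_0=c$ and $\partial_sc_s|_{s=0}=v:=v_++v_-$.

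Regard $v_-$ as a map $S^1\to\R^N$, and put $\beta(\gm)=\Ip{\ka,v_-}=-\Ip{\xi,\Dx(\Pi v_-)}$. This functional is continuous in the $C^1$ topology and vanishes at geodesics. Along any smooth family of unit speed curves, \eqref{eq:ka} gives
\begin{equation}\label{eq:beta}
\beta'=-\Ip{\om,\Dx(\Pi v_-)}+\Ip{R(\eta,\xi)\xi+S(\eta,\ka),v_-}.
\end{equation}
The right hand side is locally Lipschitz in $(\gm,\eta)\in H^2\times H^1$, and its value at $(c,v)$ is $-I_c(v,v_-)=1$. Hence $\beta(c_s)=s+O(s^2)$.

For small $\ep>0$, let $z_\ep$ be the smooth solution with $z_\ep(\ep)=(c_s,\partial_sc_s)|_{s=\ep}$. At $t=\ep$ we have $\Nr\ka_k=O(\ep)$ for each $k$, and $I=I_c(v,v)+O(\ep)=O(\ep)$.

{\em Step 2: estimation of $\lambda$.}
Let $W_k=(1+\Nr\ka_k^2+\Nr\om_k^2)^{1/2}$, and fix $K$ with $W_1(\ep)\le K/2$ for all small $\ep$. Consider an interval $[\ep,t_1]\subset(0,1]$ on which $z_\ep$ exists and
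\begin{equation}\label{eq:boot}
W_1\le K,\qquad\beta\ge t/2 .
\end{equation}
The constants below are independent of $\ep$ and $t_1$. By \eqref{eq:ka}, $\Nr\ka\le Ct$. By Lemma \ref{lem:phi} (1) and (2), it follows that $C^{-1}t^2\le b\le Ct^2$.

Put $h=\Ip{R(\eta,\xi)\xi,\Dx\phi}-\Ip{\om,\phi^\perp}$, so that $\nr h\le C\sqrt b$. Differentiating $b=q(\phi)$, and using $q(\phi,\Dt\phi)=b\Ip{\Dt\phi,\xi}=-b\Ip{\phi,\om}$ and Lemma \ref{lem:phi} (2), we get
\[
b'=-2b\Ip{\phi,\om}+2\Ip{R(\eta,\xi)\phi,\Dx\phi}-2\Ip{g(\phi,\xi)\om,\phi^\perp}=2h+O(b).
\]
By \eqref{eq:eta}, \eqref{eq:om}, \eqref{eq:boot} and Lemma \ref{lem:phi} (3),
\[
I'=2\Ip{\om,\te^\perp}-2\Ip{R(\eta,\xi)\xi,\Dx\te}+O(1)=-2\lambda h+O(1).
\]
Therefore
\[
(bI)'=2h(I-\lambda b)+O(b)=O(t^2).
\]
Since $bI=O(\ep^3)$ at $t=\ep$, we obtain $\nr I\le Ct$, and then $\nr\lambda\le C/t$.

{\em Step 3: uniform existence.}
The field $\chi=\te-\lambda\xi=(\te-\lambda\phi)+\lambda(\phi-\xi)$ satisfies $\Nr\chi_1\le C$. As $\te^\perp=\chi^\perp$ and $\Dx\te=\Dx\chi+\lambda\ka$, the norms $\Nr{\te^\perp}_1$ and $\Nr{\Dx\te}$ are bounded.

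We apply $\Dx^j$, $j\le k$, to \eqref{eq:om} and \eqref{eq:ka}, and take inner products with $\Dx^j\om$ and $\Dx^j\ka$. The terms of highest order cancel. By the Leibniz rule and \eqref{eq:sup},
\begin{equation}\label{eq:W}
W_k'\le C_k(W_k+\Nr{\te^\perp}_k)\qquad(k\ge1),
\end{equation}
where $C_k$ depends on bounds for $W_1$ and $W_{k-1}$. Hence $W_1\le K/2+Ct$. Also, \eqref{eq:eta} and \eqref{eq:om} show that $\partial_tz_\ep$ is bounded in $H^2\times H^1$. Thus
\begin{equation}\label{eq:near}
\Nr{z_\ep(t)-(c,v)}_{H^2\times H^1}\le Ct,
\end{equation}
and \eqref{eq:beta} gives $\beta=t+O(t^2)$. So there is $t_0>0$, independent of $\ep$, such that both inequalities in \eqref{eq:boot} are strict for $t\le t_0$. By continuity and Proposition \ref{prop:local} (3), $z_\ep$ exists on $[\ep,t_0]$ and satisfies all the above estimates there.

{\em Step 4: the limit.}
We show by induction that each $W_k$ is uniformly bounded. Let $k\ge2$, and let $W_{k-1}$ be bounded. By \eqref{eq:te},
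\[
\Dx^2\chi=\chi^\perp-\lambda\Dx\ka-\Dx\Psi-\Phi,
\]
so $\Nr{\te^\perp}_k\le C\Nr\chi_k\le C(1+\nr\lambda\Nr\ka_{k-1})$. By \eqref{eq:ka}, $\Nr\ka_{k-1}\le Ct\sup_{[\ep,t]}W_k$. Then \eqref{eq:W} gives $W_k'\le C\sup_{[\ep,t]}W_k$, and $W_k$ is bounded by Gronwall's inequality.

By the Arzel\`a--Ascoli theorem, a subsequence of $z_\ep$ converges in $H^2\times H^1$, locally uniformly on $(0,t_0]$. The limit satisfies $\beta\ge t/2$ and \eqref{eq:near}. It is a solution by Lemma \ref{lem:te}, and it is smooth because its value at $t_0$ is smooth.
\end{proof}

A nondegenerate closed geodesic is either a local minimizer or of positive index. So Theorems \ref{thm:global} and \ref{thm:index} give the following.

\begin{corollary}
Suppose that all closed geodesics of length $1$ are nondegenerate. Then every state is global if and only if all these geodesics have index $0$.
\end{corollary}

\subsection{A solution without continuation}

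Theorem \ref{thm:index} does not exclude that the wire passes through the geodesic. We now show that in general it cannot. The method is to use $(x,t)$ as coordinates on a surface, and to solve the equation of motion for the metric.

\begin{theorem}\label{thm:example}
Let $M$ be any manifold of dimension $n\ge2$. There are a complete smooth metric on $M$ and a smooth map $\gm:S^1\times[-T,0]\to M$, with $T>0$, such that:
\begin{enumerate}
\item $\gm$ satisfies \eqref{eq:motion}, and $\gm(t)$ is not a geodesic for $t<0$;
\item for no $\ep>0$ does $\gm$ extend to a $C^1$ map on $S^1\times[-T,\ep)$ with $\nr{\gm_x}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a(x,t)=e^{1/t}\sin2\pi x$ for $t<0$, and $a=0$ for $t\ge0$. For a positive function $v(x,t)$, consider the metric
\[
g_0=(dx+a\,dt)^2+v^2dt^2
\]
on a cylinder, and the motion $\gm(x,t)=(x,t)$. Then $\nr\xi=1$ and $\eta=a\xi+v\nu$, where $\nu$ is a unit normal. Write $\ka=k\nu$ and $\om=w\nu$, and let $K$ be the Gaussian curvature. The identities $\Dx\eta=\Dt\xi$ and \eqref{eq:ka} give
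\begin{equation}\label{eq:kw}
k=a_x/v,\qquad w=v_x+ak,\qquad K=(k_t-w_x)/v .
\end{equation}
We have $\Psi=-Kvw\,\xi+K(aw-k)\nu$. Equation \eqref{eq:om} holds for $\te=(\tau-1)\xi+(w_t-k_x)\nu$ with any function $\tau$. By \eqref{eq:kw}, the two components of \eqref{eq:eta} are then
\begin{align}
(a+kw)_t&=\partial_x\bigl\{\tau+\tfrac12(a^2+v^2+k^2+w^2)\bigr\},\label{eq:tang}\\
v_t+aw&=w_{xt}-k_{xx}+k\tau+K(aw-k).\label{eq:norm}
\end{align}
Let $\partial_x^{-1}f$ be the primitive of $f-\int f\,dx$ with mean zero. We set
\[
\tau=\partial_x^{-1}(a+kw)_t-\tfrac12(a^2+v^2+k^2+w^2),
\]
and substitute this and \eqref{eq:kw} into \eqref{eq:norm}. The result is affine in $v_t$, and contains at most two $x$-derivatives of $v$ and of $v_t$. Each term other than $v_t$ and $v_{xxt}$ has $a$ or a derivative of $a$ as a factor. So the equation has the form
\begin{equation}\label{eq:ode}
(1-\partial_x^2-L(t,v))\,v_t=G(t,v).
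\end{equation}
Here $L(t,v)$ is a bounded operator $C^2(S^1)\to C^0(S^1)$, and $G(t,v)\in C^0(S^1)$. Both depend smoothly on $t$ and on positive $v\in C^2(S^1)$, and both vanish for $t\ge0$.

The operator $1-\partial_x^2:C^2\to C^0$ is invertible. Hence, near $(t,v)=(0,1)$, equation \eqref{eq:ode} is a smooth ordinary differential equation in $C^2(S^1)$. It has a unique solution with $v(0)=1$ on an interval $\nr t<2T$, and $v=1$ for $t\ge0$.

To see that $v$ is smooth, we use the translation argument of D.~Ebin and J.~Marsden \cite{EM}. If $a(x,t)$ is replaced by $a(x+s,t)$, then the equation depends smoothly on $s$, and its solution is $v(x+s,t)$. This solution is a smooth function of $(s,t)$ with values in $C^2(S^1)$. Evaluation at $x=0$ shows that $v$ is smooth.

Since $a$ is odd in $x$, equation \eqref{eq:ode} is invariant under $v(x,t)\mapsto v(-x,t)$. By uniqueness, $v$ is even. Then $a+kw$ is odd and has mean zero, so \eqref{eq:tang} holds too. Thus $\gm$ satisfies \eqref{eq:motion}. For $t<0$ we have $k\not\equiv0$, so $\gm(t)$ is not a geodesic.

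Now denote the second coordinate of the cylinder by $r$. On $r\ge0$ we have $g_0=dx^2+dr^2$. We replace it on $r>0$ by $(1+e^{-1/r})dx^2+dr^2$, which gives a smooth metric. We take the product with a Euclidean ball of dimension $n-2$. The cylinder is totally geodesic in the product, so $\gm$ still satisfies \eqref{eq:motion} for $t\le0$. The product is diffeomorphic to an open subset of $\R^n$, hence to an open subset of $M$. Using a cutoff function, we obtain a metric on $M$ which equals the product metric near $S^1\times[-T,T]\times\{0\}$, and equals a given complete metric outside a compact set. It is complete, and (1) holds.

Suppose that $\gm$ has a $C^1$ extension. At $t=0$ we have $r\circ\gm=0$ and $\partial_t(r\circ\gm)=1$. So for small $t>0$, the curve $\gm(t)$ lies in $\{r>0\}$ and winds once around the cylinder. Its length is therefore greater than $1$. This proves (2).
\end{proof}

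\end{document}
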